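\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\ls}{\lesssim}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\mh}{\mu^{1/2}}
\newcommand{\fs}{\mathfrak{F}^{\epsilon}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pk}{\mathbb{P}}
\newcommand{\hk}{\mathbb{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[1]{\lVert#1\rVert}
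\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\begin{document}

\title{Hydrodynamic Limit of the Boltzmann Equation in Bounded Domains\\
without Boundary Layer Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hard-sphere Boltzmann equation with diffuse reflection in a smooth
bounded 3D domain, as the Knudsen number $\e$ tends to zero. For convex domains,
Wu and Ouyang derived the Navier--Stokes--Fourier limit in $L^\infty$, with error
$\e^{4/3-\delta}$, from a regularity theory for boundary layers with geometric
correction.

We give a short proof in which no boundary layer is constructed. It needs no
convexity, and it gives the error $\e^{3/2}$ for the stationary problem and
$\e^{3/2}|\ln\e|^4$ for the evolutionary problem. The main tool is an energy
estimate weighted by the inverse distance to a point. In the evolutionary case
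the limiting temperature equation contains a mean-value term that is missing
from the earlier statement, and we show that this term cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Stationary Boltzmann Equation}

\subsubsection*{Problem Presentation}

Let $\Omega\subset\R^3$ be a smooth bounded domain with outward normal $n$. Split
$\gamma=\p\Omega\times\R^3$ into $\gamma_\pm=\{\pm v\cdot n>0\}$, and put
$\mu=(2\pi)^{-1}\ue^{-|v|^2/2}$. A steady gas with diffuse reflection at the wall
is described by
\begin{gather}
\e v\cdot\nabla\fs=Q[\fs,\fs]\quad\text{in }\Omega\times\R^3,\label{steady}\\
\fs=\mu_b^\e\int_{v'\cdot n>0}\fs(v')(v'\cdot n)\,\ud v'\quad\text{on }\gamma_-,
\qquad\iint_{\Omega\times\R^3}(\fs-\mu)=0.\label{wall}
\end{gather}
Here $\nabla=\nabla_x$, and $Q$ is the symmetric bilinear collision operator with
the hard-sphere kernel $q_0|\omega\cdot(v-v')|$. The wall distribution has the form
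\begin{equation}\label{mub}
\mu_b^\e=\mu+\e\mh m,\qquad m=\mu_1+\e\mu_2,\qquad
\mu_1=\mh\Big(u_b\cdot v+\theta_b\frac{|v|^2-4}{2}\Big),
\end{equation}
where $U_b=(u_b,\theta_b)$ is independent of $\e$, $\mu_2$ may depend on $\e$, and
\begin{equation}\label{flux}
u_b\cdot n=0,\qquad\int_{v\cdot n<0}\mu_b^\e|v\cdot n|\,\ud v=1.
\end{equation}

\subsubsection*{Main Theorem}

Fix $0\le\varrho<\frac14$ and $\vartheta>3$. Let $\br v=(1+|v|^2)^{1/2}$,
$w=\br v^\vartheta\ue^{\varrho|v|^2}$ and $\nm f_w=\operatorname{ess\,sup}w|f|$.
A constant is \emph{universal} if it depends only on
$\Omega,q_0,\varrho,\vartheta$. We write $\bar\theta$ for the mean of $\theta$
over $\Omega$, and for $U=(u,\theta)$ we set
\[
\cF[U]=\mh\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}{2}\Big),\qquad
\rho=\bar\theta-\theta .
\]
This $\rho$ is the only density with $\nabla(\rho+\theta)=0$ and zero total mass.
The constants $\gamma_1,\gamma_2>0$ below are defined in \eqref{burnett}.

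\begin{theorem}\label{main1}
There are universal $C_0,\delta_0>0$ with the following property. Assume
\eqref{mub}, \eqref{flux} and, for some $B_0$,
\[
|U_b|\le C_0,\qquad\nm{U_b}_{C^2(\p\Omega)}+\nm{\mu_2}_w\le B_0 .
\]
For $0<\e\le\e_0(B_0)$, the problem \eqref{steady}--\eqref{wall} has exactly one
solution $\fs=\mu+\mh f^\e$ with $\nm{f^\e}_w\le\delta_0\e$. It satisfies
\[
\nm{f^\e-\e\cF[U]}_w\le C(B_0)\,\e^{3/2},
\]
where $U=(u,\theta)$ solves
\begin{equation}\label{nsf1}
u\cdot\nabla u-\gamma_1\Delta u+\nabla P=0,\qquad\dv u=0,\qquad
u\cdot\nabla\theta-\gamma_2\Delta\theta=0,\qquad U|_{\p\Omega}=U_b .
\end{equation}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite[Section 1.1]{WO}, where $\Omega$ is convex
and the error is $\e^{4/3-\delta}$. There $\mu_b^\e$ is a Maxwellian of unit flux
whose parameters are smooth power series in $\e$, so Taylor's formula gives
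\eqref{mub}. As in the proof in \cite{WO}, uniqueness refers to the perturbative
class.
\end{remark}

\subsection{Evolutionary Boltzmann Equation}

\subsubsection*{Problem Presentation}

The time-dependent problem consists of \eqref{wall} and
\begin{equation}\label{unsteady}
\e^2\dt\fs+\e v\cdot\nabla\fs=Q[\fs,\fs],\qquad
\fs|_{t=0}=\mu+\mh\big(\e\cF[U_0]+\e^2z\big).
\end{equation}
Here $U_0=(u_0,\theta_0)$ is independent of $\e$, while $z$ may depend on $\e$.

\smallskip\noindent\textbf{Boundary Assumption.} Conditions \eqref{mub} and
\eqref{flux} hold at every time, and for some $K_0\ge0$,
\begin{equation}\label{ass1}
|U_b|,\ |\dt U_b|\le C_0\ue^{-K_0t},\qquad
\sum_{i\le2}\nm{\dt^iU_b(t)}_{C^2(\p\Omega)}+\sum_{i\le1}\nm{\dt^i\mu_2(t)}_w
\le B_0\ue^{-K_0t}.
\end{equation}
\textbf{Initial Assumption.}
\begin{equation}\label{ass2}
|U_0|\le C_0,\quad\dv u_0=0,\quad\iint z\mh=0,\quad
\nm{U_0}_{C^2(\bar\Omega)}+\nm{\br vz}_w+\nm{\br v\nabla z}_w\le B_0 .
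\end{equation}
\textbf{Compatibility Assumption.} At every point of $\p\Omega$,
\begin{equation}\label{ass3}
U_b(0)=0,\quad\mu_2(0)=0,\quad U_0=0,\quad\nabla U_0=0,\quad z\in\R\mh .
\end{equation}

\subsubsection*{Main Theorem}

\begin{theorem}\label{main2}
There are universal $C_0,\delta_0,K_*>0$ with the following property. Under the
three assumptions above, let $K=\min\{K_0,K_*\}$. For $0<\e\le\e_0(B_0)$, the
problem \eqref{unsteady}, \eqref{wall} has exactly one global solution
$\fs=\mu+\mh f^\e$ with $\nm{f^\e}_w\le\delta_0$. It satisfies
\[
\sup_{t\ge0}\ue^{Kt}\nm{f^\e(t)-\e\cF[U(t)]}_w\le C(B_0)\,\e^{3/2}|\ln\e|^4,
\]
where $U(0)=U_0$, $U|_{\p\Omega}=U_b$ and
\begin{equation}\label{nsf2}
\dt u+u\cdot\nabla u-\gamma_1\Delta u+\nabla P=0,\qquad\dv u=0,\qquad
\dt\theta+u\cdot\nabla\theta-\gamma_2\Delta\theta
=\frac25\frac{\ud\bar\theta}{\ud t}.
\end{equation}
\end{theorem}

\begin{remark}
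The data in \cite[Section 1.2]{WO} are smooth power series in $\e$, and the
derivatives needed are not counted there. The bounds by $B_0$ record those that we
use; they need not be small. If the derivatives of the wall data in $(\e,t,x)$ are
only known to be bounded, their decay follows by interpolation, with a smaller
$K_0$. The condition $\dv u_0=0$ is implicit in \cite{WO}, and \eqref{ass3} is
part of the compatibility conditions imposed there.
\end{remark}

\begin{remark}[The mean-value term]\label{correction}
The theorem in \cite[Section 1.2]{WO} is printed with $0$ in place of
$\frac25\ud\bar\theta/\ud t$. The two systems agree when $\bar\theta$ is constant.
In general the term is forced by conservation of mass, which makes the pressure
$\rho+\theta=\bar\theta$ depend on time. It is known from formal kinetic theory
\cite[Section 3.7]{Sone} and from low Mach number limits \cite{BFO}.

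By uniqueness, a solution with the properties stated in \cite{WO} is the one in
Theorem \ref{main2}, so the two limits must coincide. Thus Theorem \ref{main2}
recovers the printed statement, with a better rate, for all data for which that
statement is true. It is not true for all data. Take $\mu_b^\e=\mu$, $u_0=0$,
$z=0$ and a small nonzero $0\le\theta_0\in C_c^\infty(\Omega)$. The printed system
gives the Dirichlet heat flow, for which $\dt\theta=\Delta\theta=0$ on $\p\Omega$.
If this flow also solved \eqref{nsf2}, then $\bar\theta$ would be constant. But
$\bar\theta(0)>0$ and $\bar\theta(t)\to0$.
\end{remark}

\subsection{History and Motivation}

The formal theory of the limit is described in \cite{BGL,Sone}. In bounded domains,
Guo's $L^2$--$L^\infty$ method \cite{Guo} was developed by Esposito, Guo, Kim and
Marra \cite{EGKM13,EGKM18}, who proved convergence in integral norms without
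boundary layers. Uniform convergence in convex domains is due to Wu \cite{Wu} in 2D
and to Wu and Ouyang \cite{WO} in 3D. These proofs correct the Hilbert expansion by
solving a half-space problem that contains the curvature of the wall. They require
well-posedness, decay and weighted $W^{1,\infty}$ estimates for that problem. This
regularity is lost in non-convex domains; see \cite[Section 2.1]{OW}.

The works closest to ours in method are those of Esposito, Guo, Marra and Wu
\cite{EGMW} and of Ouyang and Wu \cite{OW}. They estimate the pressure separately,
and they combine Stokes and Poisson test functions with the conservation laws so
that the most singular term cancels. Lemmas \ref{pressure} and \ref{duality} are
weighted forms of these two ideas. Both papers still construct a boundary layer, and
their convergence results are in integral norms.

\subsection{Difficulties and Methodology}

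Consider the stationary problem and write $f^\e=\e F+\e^2(F_2+r)$, with interior
terms $F,F_2$ only. Then $r$ violates the boundary condition by $O(1)$, and the
energy estimate bounds its non-fluid part $r^\perp$ by $\e^{1/2}$ in $L^2$. Passing
to $L^\infty$ costs $\e^{-3/2}$. The result $r=O(\e^{-1})$ just fails to give
convergence. This argument is wasteful, because it allows the error produced along
the whole wall to sit in one ball of radius $\e$.

To exclude such concentration we fix a point $x_*$ and test the equation with $r/d$,
where
\[
d(x)=(\ell^2+|x-x_*|^2)^{1/2},\qquad\ell=N\e .
\]
Since $1/d$ is integrable over the wall uniformly in $\ell$, the boundary error
costs no more than before. The commutator with $v\cdot\nabla$ is absorbed when $N$
is large. Duality with the Stokes system then gives $\nm{r/d}_2=O(1)$, and hence
$r=O(\e^{-1/2})$. This one estimate replaces the boundary coordinates, the
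half-space problem and its regularity theory, the higher-order fluid systems, and
the $L^6$ estimates.

The other ingredients have the following origins.
\begin{itemize}
\item The weight $d$ is borrowed from maximum-norm estimates for finite elements
\cite{Nitsche,GNS}. A general theory of the Stokes resolvent with weights is in
\cite{Fr}; we prove the case we need directly.
\item In the evolutionary problem we bound the time derivative in $L^2$ and treat it
as a source, as in \cite{EGKM18,WO}. The $L^2$ bound is the hypocoercivity argument
of \cite{EGKM13}, written with a modified energy as in \cite{BCMT}.
\item The last step is a form of Guo's argument \cite{Guo}. For small $\e$ only one
reflection matters, a point also used in \cite{GJZ}, so no stochastic cycles are
needed.
\end{itemize}
No result of \cite{WO} is used. We quote only classical facts on the collision
operator, transport traces, and linear elliptic and Stokes problems.

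\subsection{Notation and Convention}

We write $A\ls A'$ if $A\le CA'$ with $C$ universal. The letter $c_0$ denotes small
positive universal constants, and $B$ denotes constants that may also depend on
$B_0$. We choose $K_*$ and $\delta_0$ small first, then $C_0$, and finally $\e_0$.
In particular $\nm{m(t)}_w\ls C_0\ue^{-K_0t}$. Suprema are essential suprema.

Let $\br{f,h}=(2\pi)^{-1/2}\int fh\,\ud v$, so that $\br{\mh,\mh}=1$, and let
\[
(f,h)=\int_\Omega\br{f,h},\qquad(f,h)_\gamma=\int_{\p\Omega}\br{(v\cdot n)f,h}.
\]
The $L^2$ norm in $v$ is $|\cdot|_2$, and the $L^2$ norm in $(x,v)$ or in $x$ is
$\nm\cdot_2$. The norms $\nm\cdot_\gamma$ and $\nm\cdot_{\gamma_-}$ are $L^2$ norms
with density $|v\cdot n|$. The norms $|\cdot|_w$ and $\nm\cdot_{w,\gamma_-}$ are the
weighted suprema over $v$ and over $\gamma_-$.

Put $\cL f=-2\mu^{-1/2}Q[\mu,\mh f]$ and $\Gamma[f,h]=\mu^{-1/2}Q[\mh f,\mh h]$. The
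orthogonal projection onto the null space of $\cL$ is
\[
\pk f=\mh\Big(a+b\cdot v+c\frac{|v|^2-3}2\Big),\qquad f^\perp=f-\pk f .
\]
On the whole of $\gamma$ define
\[
j[f]=\int_{v\cdot n>0}f\mh(v\cdot n)\,\ud v,\qquad f^\circ=f-\mh j[f].
\]
We call $f$ \emph{balanced} if $(f,\mh)=0$ and $\br{f,(v\cdot n)\mh}=0$ on
$\p\Omega$. In that case
\begin{equation}\label{bal}
\br{(v\cdot n)f,f}=\br{(v\cdot n)f^\circ,f^\circ}\quad\text{on }\p\Omega .
\end{equation}
The unknown $g=f^\e/\e$ is balanced by \eqref{flux} and conservation of mass. It
solves
\begin{equation}\label{g}
\cT g:=\e\dt g+v\cdot\nabla g+\e^{-1}\cL g=\Gamma[g,g],\qquad
g^\circ=m(1+\e j[g])\quad\text{on }\gamma_- .
\end{equation}
A \emph{solution} of a kinetic equation is always a mild solution with finite norm
$\nm\cdot_w$. Its traces obey the same bound, it is continuous in time with values
in $L^2$, and Green's formula applies to it \cite{Ukai,EGKM13}.

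We treat both problems together. In the stationary case all functions are
independent of $t$, $K_0=K=0$ and $\Lambda=1$. In the evolutionary case
$\Lambda=|\ln\e|$. Section \ref{s2} defines the remainder, Section \ref{s3}
estimates it, and Section \ref{s4} proves the two theorems. Section \ref{s5} proves
the two lemmas on fluid equations and is independent of the kinetic estimates.

\section{Asymptotic Expansion}\label{s2}

\subsection{Linearized Boltzmann Operator}

We recall some standard facts; see \cite[Chapter 3]{Glassey} and
\cite[Lemmas 3 and 5]{Guo}. The operator $\cL=\nu-\cK$ is self-adjoint and commutes
with orthogonal maps of $v$, and $\br v\ls\nu\ls\br v$. Let $\nu_0=\inf\nu$,
$|f|_\nu=|\nu^{1/2}f|_2$ and $\nm f_\nu=\nm{\nu^{1/2}f}_2$. With $\mathbf k$ the
kernel of $\cK$,
\begin{gather*}
|f^\perp|_\nu^2\ls\br{\cL f,f}\ls|f^\perp|_\nu^2,\qquad
\int|\mathbf k(v,v')|\frac{w(v)}{w(v')}\ud v'\ls\frac1{\br v},\qquad
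\int\mathbf k(v,v')^2\ud v'\ls1,\\
\pk\Gamma[f,h]=0,\qquad|\nu^{-1}\Gamma[f,h]|_w\ls|f|_w|h|_w,\qquad
|\nu^{-1/2}\Gamma[f,h]|_2\ls|f|_\nu|h|_\nu .
\end{gather*}
The last bound is the Cauchy--Schwarz inequality followed by the collisional change
of variables. Since $\vartheta>3$, we have $|\nu f|_2\ls|f|_w$, and so
$|\Gamma[f,h]|_2\ls|f|_w|h|_w$.

Use the first bound on $\mathbf k$ for large $|v|$ and the second for bounded $|v|$.
This gives, for every $\eta>0$,
\begin{equation}\label{K}
|\cK f|_w\le\eta|f|_w+C_\eta|f|_2 .
\end{equation}
If $\pk f=0$, then $\ue^{-\tau\cL}f$ decays exponentially in $L^2$. Duhamel's formula
for $\p_\tau+\nu$ and \eqref{K} with $\eta=\nu_0/4$ then give
\begin{equation}\label{semi}
|\ue^{-\tau\cL}f|_w\ls\ue^{-c_0\tau}|f|_w,\qquad|\cL^{-1}f|_w\ls|f|_w .
\end{equation}
The same holds with any larger $\vartheta$.

The functions $\alpha_{ij}=\mh(v_iv_j-\frac13|v|^2\delta_{ij})$ and
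$\beta_i=\frac12\mh v_i(|v|^2-5)$ are orthogonal to the null space, and
\begin{equation}\label{vP}
(v\,\pk f)^\perp=\alpha b+\beta c .
\end{equation}
Let $\hat\alpha=\cL^{-1}\alpha$ and $\hat\beta=\cL^{-1}\beta$. By symmetry there are
$\gamma_1,\gamma_2>0$ with
\begin{equation}\label{burnett}
\br{\alpha_{ij},\hat\alpha_{kl}}=\gamma_1\big(\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad
\br{\beta_i,\hat\beta_j}=\tfrac52\gamma_2\delta_{ij},\qquad
\br{\alpha_{ij},\hat\beta_k}=0 .
\end{equation}
Without the hats, these formulas hold with $1$ in place of $\gamma_1$ and $\gamma_2$.

\subsection{Interior Expansion}

The following lemma is proved in Section \ref{s5}.

\begin{lemma}\label{fluid}
The system \eqref{nsf1}, respectively \eqref{nsf2}, has a solution with
\[
\nm{U(t)}_\infty\ls C_0\ue^{-Kt},\qquad
\nm{U(t)}_{W^{2,4}}+\nm{\dt U(t)}_4\le B\ue^{-Kt}.
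\]
Moreover, $U_b$ has an extension $U_e=(u_e,\theta_e)$ with $\dv u_e=0$ and
$\sum_{i\le2}\nm{\dt^iU_e(t)}_{W^{2,4}}\le B\ue^{-Kt}$. In the evolutionary case
$U_e(0)=0$.
\end{lemma}

Set $F=\cF[U]$. Then $\nm F_w\le\delta_0$, $F^\circ=\mu_1$ and
$v\cdot\nabla F=\alpha:\nabla u+\beta\cdot\nabla\theta$. Define
\[
F_2=\cL^{-1}\big(\Gamma[F,F]-v\cdot\nabla F\big)
=\tfrac12(\mu^{-1/2}F^2)^\perp-\hat\alpha:\nabla u-\hat\beta\cdot\nabla\theta .
\]
The second expression follows, as in \cite{BGL}, by differentiating $Q[M_s,M_s]=0$
twice at $s=0$ for the Maxwellians $M_s=\mu\exp(s\mu^{-1/2}F)$. The first term equals
$\frac12\alpha:(u\otimes u)+\theta u\cdot\beta$ plus a radial function of $v$. Hence
\[
\br{F_2,\alpha}=u\otimes u-\tfrac13|u|^2\mathrm{Id}-\gamma_1(\nabla u+\nabla u^T),
\qquad\br{F_2,\beta}=\tfrac52(\theta u-\gamma_2\nabla\theta).
\]
Also $\br{F,\frac12\mh(|v|^2-5)}=\frac32\theta-\rho=\frac52\cJ\theta$, where
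\[
\cJ\theta=\theta-\tfrac25\bar\theta,\qquad\cJ^{-1}\theta=\theta+\tfrac23\bar\theta .
\]
This is the origin of the mean-value term. After an integration by parts, the fluid
equations say that
\begin{equation}\label{weaknsf}
(\dt F+v\cdot\nabla F_2,\psi_0)=0\quad\text{for}\quad
\psi_0=\mh\Big(\phi\cdot v+\chi\frac{|v|^2-5}2\Big),\quad
\phi,\chi\in H^1_0,\quad\dv\phi=0 .
\end{equation}

\subsection{Initial Layer and Remainder Equation}

In the stationary case let $I=0$. In the evolutionary case let
$I=\ue^{-t\cL/\e^2}(z^\perp-F_2(0))$. Then $\pk I=0$, and $I=0$ on $\gamma$ by
\eqref{ass3}. By \eqref{semi},
\begin{equation}\label{I}
\nm{\br v\nabla^iI(t)}_w+\e^2\nm{\dt\nabla^iI(t)}_w\le B\ue^{-c_0t/\e^2},
\qquad i=0,1 .
\end{equation}
Given a solution $g$ of \eqref{g}, define $r$ by $g=F+\e(F_2+I+r)$. Then $r$ is
balanced and
\begin{equation}\label{r}
\begin{gathered}
v\cdot\nabla r+\e^{-1}\cL r=\Gamma[g+F,r]+S,\qquad
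r^\circ=\mu_2+mj[g]-F_2^\circ\quad\text{on }\gamma_-,\\
S=\Gamma[g+F,F_2+I]-v\cdot\nabla(F_2+I)-\dt(g-\e I).
\end{gathered}
\end{equation}
In the evolutionary case $r(0)=\pk z$. The time derivative has been placed in $S$,
so \eqref{r} is a stationary equation at each time.

\section{Remainder Estimates}\label{s3}

In this section $g$ is a solution of the stationary problem, or of the evolutionary
problem on $[0,T]$, with
\begin{equation}\label{apriori}
\nm{g(t)}_w\le\delta_0\ue^{-Kt}.
\end{equation}
No constant will depend on $T$.

\subsection{Preliminaries}

For $x_*\in\bar\Omega$ and $\e\le\ell\le1$, let
$d=(\ell^2+|x-x_*|^2)^{1/2}$ and $N=\ell/\e$. All estimates are uniform in $x_*$ and
$\ell$. We have
\begin{equation}\label{d}
\ell\le d\ls1,\qquad|\nabla d|\le1,\qquad
\int_\Omega d^{-2}+\int_{\p\Omega}d^{-1}\ls1,\qquad
\nm{\varphi/d}_2\ls\nm\varphi_{H^1},
\end{equation}
the last being Hardy's inequality.

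Let $\hk$ be the Leray projection. For $k=(k_1,k_2)\in L^2(\Omega;\R^3\times\R)$ put
$\Pi k=(\hk k_1,\cJ^{-1}k_2)$. On
$D(\cA)=\{V=(\phi,\chi)\in H^2\cap H_0^1:\dv\phi=0\}$ define the Stokes--Fourier
operator
\[
\cA V=-\Pi(\gamma_1\Delta\phi,\gamma_2\Delta\chi)
=(-\gamma_1\Delta\phi+\nabla\pi,\ -\gamma_2\cJ^{-1}\Delta\chi),\qquad\bar\pi=0 .
\]
The next lemma is also proved in Section \ref{s5}.

\begin{lemma}\label{stokes}
\begin{itemize}
\item[(i)] For $V\in D(\cA)$,
\[
\nm{d\nabla^2V}_2+\nm{\nabla V}_2+\nm\pi_2+\nm{d^{1/2}\nabla V}_{L^2(\p\Omega)}
\ls\nm{d\cA V}_2,\qquad\nm{d\nabla V}_2^2\ls\nm{dV}_2\nm{d\cA V}_2 .
\]
\item[(ii)] The function $V(\tau)=\ue^{-\tau\cA}\Pi k$ satisfies
$\nm{dV(\tau)}_2+\tau\nm{d\cA V(\tau)}_2\ls\ue^{-c_0\tau}\nm{dk}_2$ for $\tau>0$.
In particular $\nm{d\,\Pi k}_2\ls\nm{dk}_2$.
\item[(iii)] For $k_0\in L^2(\Omega)$ there is $\Phi\in H^1_0$ with
$\dv\Phi=k_0-\bar k_0$ and $\nm{d\nabla\Phi}_2+\nm\Phi_2\ls\nm{dk_0}_2$.
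\end{itemize}
\end{lemma}

\subsection{$L^2$ Estimates}

This subsection bounds the time derivative in $S$. For the stationary problem it is
needed only for existence and uniqueness.

\begin{lemma}\label{L2}
Let $G$ be a balanced solution on $[0,T]$ of $\cT G=\Gamma[g_*,G]+S_1+\e S_2$, where
$\nm{g_*}_w\le2\delta_0$, $\pk S_1=0$ and $S_2\in L^\infty_tL^2$. Suppose that, for a
bounded function $\xi(t)$,
\[
\nm{S_1}_2\le\xi,\qquad
\nm{G^\circ}_{\gamma_-}\ls\e\big(\nm{j[G]}_{L^2(\p\Omega)}+\xi\big).
\]
Then for $0\le K'\le K_*$,
\[
\sup_t\ue^{K't}\nm{G(t)}_2\ls\nm{G(0)}_2+\sup_t\ue^{K't}\xi(t)
+\sup_t\int_{(t-1)_+}^t\ue^{K's}\nm{S_2(s)}_2\,\ud s .
\]
\end{lemma}

\begin{proof}
Set
\[
\mathcal D=\e^{-2}\nm{G^\perp}_\nu^2+\e^{-1}\nm{G^\circ}_\gamma^2,\qquad
\mathcal R=\delta_0^2\nm G_\nu^2+\e\nm{j[G]}_{L^2(\p\Omega)}^2+\xi^2
+\nm{S_2}_2\nm G_2 .
\]

\step{Step 1: Energy.}
Test with $G/\e$. The source $\Gamma[g_*,G]+S_1$ pairs only with $G^\perp$, so
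\eqref{bal} gives
\[
\tfrac{\ud}{\ud t}\nm G_2^2+c_0\mathcal D\ls\mathcal R .
\]

\step{Step 2: Fluid part.}
Let $a,b,c$ be the coefficients of $\pk G$. Solve $-\Delta\phi_c=c$ and
$-\Delta\phi_b-\frac13\nabla\dv\phi_b=b$ with Dirichlet conditions. Since $\bar a=0$,
we can solve $-\Delta\phi_a=a$ with the Neumann condition. For a small $\kappa>0$ put
\[
\Psi=\beta\cdot\nabla\phi_c+\alpha:\nabla\phi_b+\kappa\mh v\cdot\nabla\phi_a .
\]
The three gradients are bounded in $H^1$ by $C\nm{\pk G}_2$. By oddness and the
Neumann condition, $(G,\Psi)_\gamma=(G^\circ,\Psi)_\gamma$. By \eqref{vP},
\[
-(\pk G,v\cdot\nabla\Psi)=\tfrac52\nm c_2^2+\nm b_2^2+\kappa\int_\Omega(a+c)a .
\]
The conservation laws $\e\dt\pk G=-\pk(v\cdot\nabla G)+\e\pk S_2$ and the zero mass
flux give
\[
\nm{\e\dt(b,c)}_{H^{-1}}\ls\nm G_2+\e\nm{S_2}_2,\qquad
\nm{\e\dt a}_{(H^1)^*}\ls\nm b_2+\e\nm{S_2}_2 .
\]
Therefore
$|(G,\e\dt\Psi)|\ls\nm{G^\perp}_2\nm G_2+\kappa\nm b_2^2+\e\nm{S_2}_2\nm G_2$.
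Fix $\kappa$ small, test the equation with $\Psi$, and apply Young's inequality:
\[
\e\tfrac{\ud}{\ud t}(G,\Psi)+c_0\nm{\pk G}_2^2\ls\mathcal D+\mathcal R .
\]

\step{Step 3: Boundary flux.}
Extend $n$ smoothly to $\Omega$ and let $\omega=(v\cdot n)\br v^{-2}$. The
Cauchy--Schwarz inequality gives $\nm{j[G]}_{L^2(\p\Omega)}^2\ls(\omega G,G)_\gamma$.
Testing with $2\omega G$ yields
\[
\e\tfrac{\ud}{\ud t}(\omega G,G)+c_0\nm{j[G]}_{L^2(\p\Omega)}^2
\ls\nm{\pk G}_2^2+\mathcal D+\mathcal R .
\]

\step{Step 4: Synthesis.}
Add the three inequalities with coefficients $1,\eta,\eta^2$, where $\eta$ is small
and universal. The quantity
$\mathcal E=\nm G_2^2+\eta\e(G,\Psi)+\eta^2\e(\omega G,G)$ is comparable to
$\nm G_2^2$. For small $\delta_0$ and $\e$ the first two terms of $\mathcal R$ are
absorbed, and
\[
\mathcal E'+c_0\mathcal E\ls\xi^2+\nm{S_2}_2\nm G_2 .
\]
Integrating this inequality proves the lemma if $K_*\le c_0/4$.
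\end{proof}

\begin{corollary}\label{time}
In the evolutionary case, $g-\e I$ is Lipschitz in time with values in $L^2$, and
$\nm{\dt(g-\e I)(t)}_2\le B\ue^{-Kt}$.
\end{corollary}

\begin{proof}
Let $E=\cF[U_e]$, so that $\pk(v\cdot\nabla E)=0$ and $E^\circ=\mu_1$. It is enough
to prove the claim for $Y=g-\e I-E$. This function is balanced and satisfies
\begin{equation}\label{Y}
\cT Y=\Gamma[g,g]-v\cdot\nabla E-\e(\dt E+v\cdot\nabla I),\qquad
Y^\circ=\e(\mu_2+mj[g])\quad\text{on }\gamma_- .
\end{equation}

\step{Step 1: Initial time.}
We have $Y(0)=F(0)+\e z_1$ with $z_1=F_2(0)+\pk z$. By the definition of $F_2$,
\[
(v\cdot\nabla+\e^{-1}\cL)Y(0)=\Gamma[F(0),F(0)]+\e v\cdot\nabla z_1 .
\]
So $W=Y-Y(0)$ solves $\cT W=\Gamma[g+F(0),W]+\e S_2$, where
\[
S_2=\Gamma[g+F(0),\e^{-1}E+I+z_1]-v\cdot\nabla(\e^{-1}E+I+z_1)-\dt E .
\]
Since $E(0)=0$, we have $\nm{S_2}_2\le B$ for $t\le\e$. By \eqref{ass3},
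$\nm{W^\circ}_{\gamma_-}\le B\e t$. Lemma \ref{L2} on $[0,\sigma]$ gives
$\nm{Y(\sigma)-Y(0)}_2\le B\sigma$ for $\sigma\le\min\{\e,T\}$.

\step{Step 2: Difference quotients.}
Write $Df=(f(\cdot+\sigma)-f)/\sigma$ and $g_*=g+g(\cdot+\sigma)$. By \eqref{Y},
$G=DY$ solves the equation of Lemma \ref{L2} on $[0,T-\sigma]$ with
\begin{gather*}
S_1=\Gamma[g_*,DE]-v\cdot\nabla DE,\qquad
S_2=\Gamma[g_*,DI]-\dt DE-v\cdot\nabla DI,\\
G^\circ=\e\big(mj[G]+mj[DE]+j[g(\cdot+\sigma)]Dm+D\mu_2\big)\quad\text{on }\gamma_- .
\end{gather*}
We may take $\xi=B\ue^{-Kt}$, and \eqref{I} gives
$\nm{S_2}_2\le B(\ue^{-Kt}+\e^{-2}\ue^{-c_0t/\e^2})$. By Step 1,
$\nm{G(0)}_2\le B$. Hence $\nm{DY(t)}_2\le B\ue^{-Kt}$ uniformly in $\sigma$.
\end{proof}

Since $\e\pk r=\pk(g-\e I)-F$, we now know in both cases that
\begin{equation}\label{data}
\nm{S(t)}_2+\nm{r^\circ(t)}_{w,\gamma_-}+\e\nm{\dt\pk r(t)}_2\le B\ue^{-Kt}.
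\end{equation}
In particular $v\cdot\nabla r(t)\in L^2$ for almost every $t$, and Green's formula
gives
\begin{equation}\label{weak}
(r,\psi)_\gamma-(r,v\cdot\nabla\psi)+\e^{-1}(r,\cL\psi)=(\Gamma[g+F,r]+S,\psi).
\end{equation}

\subsection{Weighted $L^2$ Estimates}

From now on $a,b,c$ are the coefficients of $\pk r$. Since $\bar a=0$, the pressure
$p=a+c-\bar c$ has mean zero. At a fixed time put
\[
X=\nm{r/d}_\nu,\qquad X_\perp=\nm{r^\perp/d}_\nu,\qquad
H=\nm{d^{-1/2}r^\circ}_\gamma .
\]

\begin{lemma}[compressible part]\label{pressure}
We have $\nm{p/d}_2+\nm{(b-\hk b)/d}_2\ls X_\perp+\nm S_2$, and
\begin{equation}\label{div}
\Big|\int_\Omega b\cdot\nabla\varphi\Big|\le\nm S_2\nm\varphi_2
\quad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Taking $\psi=\varphi\mh$ in \eqref{weak} gives \eqref{div}. Thus $b-\hk b$ is the
gradient of the solution of a homogeneous Neumann problem whose source has $L^2$ norm
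at most $\nm S_2$. Elliptic regularity and Hardy's inequality give
$\nm{(b-\hk b)/d}_2\ls\nm S_2$.

Next take $\Phi$ from Lemma \ref{stokes}(iii) with $k_0=p/d^2$, and use
$\psi=\mh v\cdot\Phi$. This function vanishes on $\gamma$ and lies in the null space
of $\cL$. Hence
\[
\nm{p/d}_2^2=\int_\Omega(a+c)\dv\Phi=-(r^\perp,\alpha:\nabla\Phi)-(S,\psi)
\ls(X_\perp+\nm S_2)\nm{p/d}_2 .\qedhere
\]
\end{proof}

\begin{lemma}[weighted energy]\label{energy}
We have $H^2+X_\perp^2\ls\nm{r^\circ}_{w,\gamma_-}^2+\nm S_2X+N^{-1}X^2$.
\end{lemma}

\begin{proof}
Multiply \eqref{r} by $r/d$ and use \eqref{bal}:
\[
\tfrac12(r^\circ,r^\circ/d)_\gamma+\e^{-1}(\cL r,r/d)
=(\Gamma[g+F,r],r^\perp/d)+(S,r/d)+\tfrac12\int_\Omega\br{vr,r}\cdot\nabla d^{-1}.
\]
The contribution of $\gamma_-$ is at most $C\nm{r^\circ}_{w,\gamma_-}^2$, because
$\int_{\p\Omega}d^{-1}\ls1$. Since $d\ge N\e$, the second term on the left is at
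least $c_0NX_\perp^2$. The first two terms on the right are bounded by
$CX(X_\perp+\nm S_2)$.

For the last term, note that $|\nabla d^{-1}|\le d^{-2}$ and
\[
\br{vr,r}=2(p+\bar c)b+O(|r|_\nu|r^\perp|_\nu).
\]
Lemma \ref{pressure} controls the contribution of $p$. The contribution of $\bar c$
is controlled by \eqref{div} with $\varphi=1/d$, since $|\bar c|\ls X$. Altogether,
\[
H^2+NX_\perp^2\ls\nm{r^\circ}_{w,\gamma_-}^2+X(X_\perp+\nm S_2).
\]
Young's inequality applied to $XX_\perp$ finishes the proof.
\end{proof}

It remains to estimate the incompressible part. Put
$y=(b,\frac32c-a)=(b,\frac52\cJ c-p)$ and $[y,V]=\int_\Omega y\cdot V$.

\begin{lemma}[incompressible part]\label{duality}
For almost every $t$ and all $V\in D(\cA)$,
\[
\big|[\dt y,V]+[y,\cA V]\big|\ls(X_\perp+H+\nm S_2)\nm{d\cA V}_2
+\delta_0X\nm{d\nabla V}_2+\e^{-1}\nm{\nabla I(t)}_w\nm{dV}_2 .
\]
\end{lemma}

\begin{proof}
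For $V=(\phi,\chi)$ let $\psi_0$ be as in \eqref{weaknsf}, and let
$\psi_1=\hat\alpha:\nabla\phi+\hat\beta\cdot\nabla\chi$. Then
\[
(r,\psi_0)=[y,V],\qquad\cL\psi_0=0,\qquad\cL\psi_1=v\cdot\nabla\psi_0,\qquad
\psi_0|_\gamma=0 .
\]
Since $\pk\psi_1=0$, we also have $(r,\psi_1)_\gamma=(r^\circ,\psi_1)_\gamma$. By
\eqref{weaknsf},
\[
(S,\psi_0)=-\e[\dt y,V]-(v\cdot\nabla I,\psi_0).
\]
By \eqref{vP} and \eqref{burnett},
\[
-(\pk r,v\cdot\nabla\psi_1)
=-\int_\Omega\big(\gamma_1b\cdot\Delta\phi+\tfrac52\gamma_2c\Delta\chi\big)
=[y,\cA V]-\int_\Omega b\cdot\nabla\pi+\int_\Omega p\,(\cA V)_2 ,
\]
where $(\cA V)_2$ is the scalar component of $\cA V$. Now take
$\psi=\e^{-1}\psi_0+\psi_1$ in \eqref{weak}. The terms
$-\e^{-1}(r,v\cdot\nabla\psi_0)$ and $\e^{-1}(r,\cL\psi_1)$ cancel, and we obtain
\begin{align*}
[\dt y,V]+[y,\cA V]={}&\int_\Omega\big(b\cdot\nabla\pi-p\,(\cA V)_2\big)
+(r^\perp,v\cdot\nabla\psi_1)-(r^\circ,\psi_1)_\gamma+(S,\psi_1)\\
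&+(\Gamma[g+F,r],\psi_1)-\e^{-1}(v\cdot\nabla I,\psi_0).
\end{align*}
By \eqref{div} and the Cauchy--Schwarz inequality, the first line on the right is at
most a constant times
\[
\nm S_2\nm\pi_2+\nm{p/d}_2\nm{d\cA V}_2+X_\perp\nm{d\nabla^2V}_2
+H\nm{d^{1/2}\nabla V}_{L^2(\p\Omega)}+\nm S_2\nm{\nabla V}_2 .
\]
Apply Lemmas \ref{stokes}(i) and \ref{pressure}. The second line gives the last two
terms of the claim, since $\nm{g+F}_w\le2\delta_0$ and $\nm V_1\ls\nm{dV}_2$.
\end{proof}

\begin{theorem}\label{weighted}
Let $N=C_1\Lambda^2$, with $C_1$ large and universal. Then
$\nm{r(t)/d}_\nu\le B\Lambda^2\ue^{-Kt}$ for every $x_*\in\bar\Omega$.
\end{theorem}

\begin{proof}
Put $\mathbf X=\sup_t\ue^{Kt}X$ and $\mathbf H=B+\sup_t\ue^{Kt}(X_\perp+H)$. Both are
finite because $\nm r_w$ is finite. We claim that, for every $k$ with
$\nm{dk}_2\le1$,
\begin{equation}\label{claim}
\ue^{Kt}\big|[y(t),\Pi k]\big|\ls\Lambda\mathbf H+\delta_0\mathbf X .
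\end{equation}

\step{Step 1: Stationary case.}
Apply Lemma \ref{duality} to $V=\cA^{-1}\Pi k$. By Lemma \ref{stokes},
$\nm{d\cA V}_2+\nm{d\nabla V}_2\ls1$, which gives \eqref{claim}.

\step{Step 2: Evolutionary case.}
Let $V(\tau)=\ue^{-\tau\cA}\Pi k$ and $V_*=\int_0^{\e^2}V(\tau)\,\ud\tau$, so that
$\Pi k=\cA V_*+V(\e^2)$. Lemma \ref{stokes} gives
\[
\nm{d\cA V_*}_2+\nm{d\nabla V_*}_2\ls1,\qquad\nm{dV_*}_2\ls\e^2,\qquad
\nm{V_*}_2\ls\e^2/\ell\le\e .
\]
By \eqref{data}, $|[\dt y,V_*]|\le B\ue^{-Kt}$. So Lemma \ref{duality} bounds
$\ue^{Kt}|[y(t),\cA V_*]|$ by $C(\mathbf H+\delta_0\mathbf X)$.

For the other term, write $\tau=t-s+\e^2$. Then
\[
[y(t),V(\e^2)]=[y(0),V(t+\e^2)]
+\int_0^t\big([\p_sy(s),V(\tau)]+[y(s),\cA V(\tau)]\big)\ud s .
\]
The first term is at most $B\ue^{-c_0t}$, because $|y(0)|\le B$. By Lemmas
\ref{duality} and \ref{stokes} and by \eqref{I}, the integral is at most a constant
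times
\[
\int_0^t\ue^{-c_0\tau}\Big(\frac{\mathbf H\ue^{-Ks}}{\tau}
+\frac{\delta_0\mathbf X\ue^{-Ks}}{\tau^{1/2}}+\frac B\e\ue^{-c_0s/\e^2}\Big)\ud s
\ls(\Lambda\mathbf H+\delta_0\mathbf X)\ue^{-Kt}.
\]
This proves \eqref{claim}.

\step{Step 3: Synthesis.}
The operator $\Pi$ is symmetric and $\Pi y=(\hk b,\frac52c-p)$. Taking the supremum
over $k$ in \eqref{claim} therefore bounds $\nm{(\hk b)/d}_2$ and
$\nm{(\frac52c-p)/d}_2$. With Lemma \ref{pressure} and $a=p-c+\bar c$, this controls
all of $\pk r$, so $\mathbf X\ls\Lambda\mathbf H+\delta_0\mathbf X$. Absorb the last
term and apply Lemma \ref{energy}:
\[
\mathbf X^2\ls\Lambda^2\mathbf H^2
\ls\Lambda^2\big(B^2+B\mathbf X+N^{-1}\mathbf X^2\big).
\]
For $N=C_1\Lambda^2$ the last term is absorbed, and $\mathbf X\le B\Lambda^2$.
\end{proof}

\subsection{$L^\infty$ Estimates}

Let $s_b(x,v)=\inf\{s>0:x-\e sv\notin\Omega\}$. On $\gamma_+$ the interior ball
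condition gives $\e s_b\ge c_0(v\cdot n)/|v|^2$. Hence
$\ue^{-\nu_0s_b}(v\cdot n)\ls\e|v|^2$, and
\begin{equation}\label{bounce}
j[\ue^{-\nu_0s_b}]\ls\e .
\end{equation}

\begin{lemma}\label{Linf}
If $h$ is a solution of $\e\cT h=R$ on $[0,T]$, then $\nm h_w\ls D_1+D_2$, where
\[
D_1=\nm{h(0)}_w+\sup_t\nm{h^\circ}_{w,\gamma_-}+\nm{\nu^{-1}R}_w,\qquad
D_2=\ell\e^{-3/2}\sup_{t,x_*}\nm{h(t)/d}_2 .
\]
If $h$ is independent of time, the term $\nm{h(0)}_w$ may be omitted.
\end{lemma}

\begin{proof}
Let $M=\nm h_w$ and $M_b=\sup|j[h]|$. Let $\mathfrak h(t,x)=|h(t,x,\cdot)|_2$,
extended by zero outside its domain.

\step{Step 1: Mild formulation.}
Follow the characteristic backward until it meets the wall or the initial time. In
the stationary case follow it to the wall. Duhamel's formula and \eqref{K} give, for
every $\eta>0$,
\begin{equation}\label{mild}
w|h|\le CD_1+C\ue^{-\nu_0s_b}M_b+\eta M+C_\eta J,\qquad
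J=\int_0^\infty\ue^{-\nu_0s}\mathfrak h(t-\e^2s,x-\e sv)\,\ud s ,
\end{equation}
both in the interior and on $\gamma_+$.

\step{Step 2: Estimate of $J$.}
Fix $(t,x)$ and choose $x_*=x$. At the point $x'=x-\e sv$ we have
$d(x')\le\ell(1+s)w(v)$. The change of variables $v\mapsto x'$ has Jacobian
$(\e s)^3$. Together with $\mathfrak h\ls M$, this shows that
\[
\Big(\int w^{-2}\mathfrak h(t-\e^2s,x-\e sv)^2\,\ud v\Big)^{1/2}
\ls\min\Big\{M,\frac{1+s}{s^{3/2}}D_2\Big\}
\le\frac{(1+s)^{1/2}}{s^{3/4}}\sqrt{MD_2}.
\]
By Minkowski's inequality, $|w^{-1}J(t,x,\cdot)|_2\ls\sqrt{MD_2}$.

\step{Step 3: Synthesis.}
Divide \eqref{mild} by $w$ and apply $j$. By \eqref{bounce}, the term containing $M_b$
is absorbed. Then divide \eqref{mild} by $w$ and take $|\cdot|_2$. The two steps give
\[
M_b+\sup\mathfrak h\ls D_1+\eta M+C_\eta\sqrt{MD_2}.
\]
On the other hand, \eqref{mild} with $\eta=\frac12$ gives
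$M\ls D_1+M_b+\sup\mathfrak h$. Choosing $\eta$ small in the last display, we find
$M\ls D_1+\sqrt{MD_2}$, and the lemma follows.
\end{proof}

\section{Hydrodynamic Limit}\label{s4}

\subsection{Nonlinear Estimates}

\begin{theorem}\label{error}
Every solution satisfying \eqref{apriori} obeys
$\nm{g(t)-F(t)}_w\le B\e^{1/2}\Lambda^4\ue^{-Kt}$.
\end{theorem}

\begin{proof}
Lemma \ref{fluid} does not bound $\dt U$ in $L^\infty$, so we average in time and set
$F^\sharp(t)=\e^{-2}\int_t^{t+\e^2}F(s)\,\ud s$. The inequality
$\nm\cdot_\infty^2\ls\nm\cdot_4\nm\cdot_{W^{2,4}}$ gives
$\nm{U(t+\sigma)-U(t)}_\infty\le B\sigma^{1/2}\ue^{-Kt}$. Therefore
\[
\e^{-1}\nm{F^\sharp(t)-F(t)}_w+\e\nm{\dt F^\sharp(t)}_w+\nm{v\cdot\nabla F^\sharp(t)}_w
\le B\ue^{-Kt}.
\]
The function $h=\ue^{Kt}(g-F^\sharp)/\e$ satisfies $\nm{h-\ue^{Kt}r}_w\le B$ and
\[
\e\cT h=\e^2Kh+\ue^{Kt}\big(\Gamma[g,g]-v\cdot\nabla F^\sharp-\e\dt F^\sharp\big).
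\]
Apply Lemma \ref{Linf} with $\ell=C_1\Lambda^2\e$. By \eqref{data},
$D_1\le B+C\e^2\nm h_w$. By Theorem \ref{weighted} and \eqref{d},
$D_2\le B\e^{-1/2}\Lambda^4$. Hence $\nm h_w\le B\e^{-1/2}\Lambda^4$, which proves the
theorem.
\end{proof}

\begin{lemma}[local solvability]\label{local}
There is a universal $\tau_0>0$ such that, given $g(t_0)$ with
$\nm{g(t_0)}_w\le1$, the problem \eqref{g} has a solution on $[t_0,t_0+\tau_0\e^2]$
with $\nm g_w\ls\nm{g(t_0)}_w+C_0\ue^{-K_0t_0}$. It is the only solution with
$\e\nm g_w\le\delta_0$.
\end{lemma}

\begin{proof}
On this interval consider $\e^2\dt h+\e v\cdot\nabla h+\nu h=R_1+R_2$, with $h(t_0)$
and $h^\circ|_{\gamma_-}$ prescribed. Duhamel's formula reduces it to a fixed point
equation for $j[h]$ in $L^\infty$, which is a contraction by \eqref{bounce}. So there
is a unique solution, and
\[
\nm h_w\ls\nm{h(t_0)}_w+\sup_t\nm{h^\circ}_{w,\gamma_-}+\tau_0\nm{R_1}_w
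+\nm{\nu^{-1}R_2}_w .
\]
Take $R_1=\cK g$, $R_2=\e\Gamma[g,g]$ and $h^\circ=m(1+\e j[g])$. On the ball
$\e\nm g_w\le\delta_0$, the map $g\mapsto h$ has Lipschitz constant
$C(\tau_0+\delta_0+\e)\le\frac12$. The image of $0$ has norm at most
$C(\nm{g(t_0)}_w+C_0\ue^{-K_0t_0})$. The contraction principle applies.
\end{proof}

\subsection{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{fluid} there is a universal $C_2$ with
$\nm{F(t)}_w\le C_2C_0\ue^{-Kt}$. Let $T_i=i\tau_0\e^2$. Suppose that a solution
exists on $[0,T_i]$ and satisfies
\begin{equation}\label{induct}
\nm{g(t)}_w\le2C_2C_0\ue^{-Kt}.
\end{equation}
This is true for $i=0$ and small $\e$. Lemma \ref{local} extends $g$ to $[0,T_{i+1}]$
with $\nm{g(t)}_w\ls C_0\ue^{-Kt}$, which implies \eqref{apriori} if $C_0$ is small.
Theorem \ref{error} then restores \eqref{induct} on $[0,T_{i+1}]$, provided that
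$B\e^{1/2}\Lambda^4\le C_2C_0$. This condition does not depend on $i$.

So the solution is global, and Theorem \ref{error} gives the stated estimate for
$f^\e=\e g$. Uniqueness follows from Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The error estimate is Theorem \ref{error} with $\Lambda=1$.

\step{Step 1: Uniqueness.}
Let $g_1,g_2$ be balanced solutions of \eqref{g} for $t\ge t_0$, with the same $m$ and
with $\nm{g_i}_w\le\delta_0$. Their difference $G$ satisfies
$\cT G=\Gamma[g_1+g_2,G]$, and $G^\circ=\e mj[G]$ on $\gamma_-$. By Lemma \ref{L2},
\begin{equation}\label{contract}
\nm{G(t)}_2\ls\ue^{-K_*(t-t_0)}\nm{G(t_0)}_2 .
\end{equation}
In particular two stationary solutions coincide.

\step{Step 2: Existence.}
We switch the wall data on gradually. Choose a smooth $\kappa(t)$ with
$|\kappa|,|\kappa'|\le1$, $\kappa(0)=0$ and $\kappa=1$ for $t\ge2$. The data
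$\kappa(t)m$, $U_0=0$, $z=0$ satisfy the assumptions of Theorem \ref{main2} with
$K_0=0$. The preceding proof gives a global solution with $\nm g_w\le\delta_0$.

Apply \eqref{contract} with $t_0=2$ to $g$ and $g(\cdot+\sigma)$, for all $\sigma>0$.
It follows that $g(t)$ converges in $L^2$ to some $g_\infty$ with zero mass and
$\nm{g_\infty}_w\le\delta_0$. By the uniform bound, the convergence also holds in
$\nm\cdot_\nu$, so the collision terms converge. By Green's formula, the bounded
traces of $g(\cdot+\sigma)$ converge weakly-$*$ to the trace of $g_\infty$. The
boundary condition is affine and passes to the limit. Thus $g_\infty$ is a stationary
solution.
\end{proof}

\section{Stokes--Fourier System}\label{s5}

\subsection{Preliminaries}

Let $\Sigma=\{0\}\cup\{|\arg\lambda|\le3\pi/4\}$ and $1<q<\infty$. For $\bar k_0=0$
consider
\begin{equation}\label{res}
\lambda\phi-\gamma_1\Delta\phi+\nabla\pi=k_1,\qquad\dv\phi=k_0,\qquad
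\phi|_{\p\Omega}=0,\qquad\bar\pi=0 .
\end{equation}
We use four classical results. The constants may depend on $q$.
\begin{itemize}
\item[(S1)] For $\lambda\in\Sigma$, the problem \eqref{res} is uniquely solvable, and
\[
|\lambda|\nm\phi_q+\nm\phi_{W^{2,q}}+\nm\pi_{W^{1,q}}
\ls\nm{k_1}_q+\nm{k_0}_{W^{1,q}}+|\lambda|\nm{k_0}_{(W^{1,q'})^*} .
\]
See \cite[Theorem 1.2]{FS}, and \cite[Section IV.6]{Galdi} for $\lambda=0$.
\item[(S2)] For $\lambda=0$ there is a unique weak solution, with
$\nm\phi_{W^{1,q}}+\nm\pi_q\ls\nm{k_1}_{W^{-1,q}}+\nm{k_0}_q$
\cite[Section IV.6]{Galdi}.
\item[(S3)] The unforced steady Stokes flow $u_e$ with tangential boundary values
$u_b$ satisfies $\nm{u_e}_{W^{2,4}}\ls\nm{u_b}_{C^2}$ \cite[Section IV.6]{Galdi} and
$\nm{u_e}_\infty\ls\nm{u_b}_\infty$ \cite{MR}.
\item[(S4)] For $0\le t\le1$, the Stokes semigroup is uniformly bounded in the maximum
norm on continuous divergence-free fields that vanish on $\p\Omega$ \cite{AG}.
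\end{itemize}
For $\lambda\in\Sigma$, the problem
\begin{equation}\label{resheat}
\lambda\cJ\chi-\gamma_2\Delta\chi=k_2,\qquad\chi|_{\p\Omega}=0
\end{equation}
likewise has a unique solution, with
$|\lambda|\nm\chi_q+\nm\chi_{W^{2,q}}\ls\nm{k_2}_q$. Indeed,
$\cJ^{-1}\Delta\chi=\Delta\chi+\frac2{3|\Omega|}\int_{\p\Omega}\p_n\chi$ is a
perturbation of the Dirichlet Laplacian with relative bound zero, which settles large
$|\lambda|$. For bounded $\lambda$ the Fredholm alternative applies, because $\cJ$ is
symmetric and positive and so all eigenvalues of $-\cJ^{-1}\Delta$ are positive.

When $k_0=0$, the solution of \eqref{res} and \eqref{resheat} is
$V=(\phi,\chi)=(\lambda+\cA)^{-1}\Pi k$. Thus $\ue^{-t\cA}$ is an exponentially
decaying analytic semigroup in every $L^q$, and $\ue^{-t\cA}\Pi$ is symmetric.

\subsection{Weighted Estimates}

\begin{proof}[Proof of Lemma \ref{stokes}]
We have $d^2=\sum\zeta^2$, where $\zeta$ runs over the four affine functions $\ell$
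and $(x-x_*)_i$. We will commute the equations with $\zeta$. The commutators are
estimated in the Lorentz space $Z=L^{6/5,2}(\Omega)$. Since $1/d$ is bounded in
$L^{3,\infty}$, the H\"older and Sobolev inequalities in Lorentz spaces give
\[
\nm\varphi_Z\ls\nm{d\varphi}_2,\qquad
\nm\varphi_2\ls\nm\varphi_Z+\nm{\nabla\varphi}_Z,\qquad
\nm\varphi_{(H^1)^*}\ls\nm\varphi_Z .
\]

\step{Step 1: Resolvent.}
Let $\nm{dk}_2\le1$, $\lambda\in\Sigma$ and $V=(\lambda+\cA)^{-1}\Pi k$. By real
interpolation of the $L^q$ estimates, the functions
$\lambda V,V,\nabla V,\nabla^2V,\pi,\nabla\pi$ are bounded in $Z$. Hence
\[
\nm V_{H^1}+\nm\pi_2+|\lambda|\nm V_{(H^1)^*}\ls1 .
\]
The products with $\zeta$ satisfy
\begin{gather*}
(\lambda-\gamma_1\Delta)(\zeta\phi)+\nabla(\zeta\pi)
=\zeta k_1-2\gamma_1\nabla\zeta\cdot\nabla\phi+\pi\nabla\zeta,\qquad
\dv(\zeta\phi)=\phi\cdot\nabla\zeta,\\
(\lambda-\gamma_2\Delta)(\zeta\chi)
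=\zeta k_2+\tfrac25\lambda\bar\chi\zeta-2\gamma_2\nabla\zeta\cdot\nabla\chi .
\end{gather*}
The previous bound controls all the data in (S1) with $q=2$, and in the corresponding
estimate for the Laplacian. Summing over $\zeta$, we get
\begin{equation}\label{wres}
|\lambda|\nm{dV}_2+\nm{d\nabla^2V}_2+\nm V_{H^1}+\nm\pi_2\ls\nm{dk}_2 .
\end{equation}

\step{Step 2: Proof of (i).}
Apply \eqref{wres} with $\lambda=0$ and $k=((\cA V)_1,\cJ(\cA V)_2)$. By \eqref{d},
$\nm{dk}_2\ls\nm{d\cA V}_2$. The boundary term follows from the $W^{1,1}$ trace
inequality applied to $d|\nabla V|^2$. The last assertion follows from
\[
\int_\Omega d^2|\nabla V|^2
=-\int_\Omega dV\cdot(d\Delta V+2\nabla d\cdot\nabla V).
\]

\step{Step 3: Proof of (ii).}
For $\tau\le1$, insert \eqref{wres} into the usual contour integrals for
$\ue^{-\tau\cA}\Pi k$ and its $\tau$-derivative. By (i), this also gives
$\nm{V(1/2)}_2\ls\nm{dk}_2$. For $\tau\ge1$, use $d\ls1$ and the decay of the analytic
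semigroup in $L^2$.

\step{Step 4: Proof of (iii).}
Since $|\bar k_0|\ls\nm{dk_0}_2$, we may assume $\bar k_0=0$ and $\nm{dk_0}_2\le1$.
Let $(\Phi,\pi)$ solve \eqref{res} with $\lambda=0$ and $k_1=0$. Interpolation of (S2)
bounds $\Phi,\nabla\Phi,\pi$ in $Z$, so $\nm\Phi_2\ls1$. The pair
$(\zeta\Phi,\zeta\pi)$ solves the Stokes system with force
$\pi\nabla\zeta-2\gamma_1\nabla\zeta\cdot\nabla\Phi$, which is bounded in $H^{-1}$,
and divergence $\zeta k_0+\Phi\cdot\nabla\zeta$, which is bounded in $L^2$. By (S2)
with $q=2$, $\nm{\zeta\Phi}_{H^1}\ls1$. Summing over $\zeta$ gives
$\nm{d\nabla\Phi}_2\ls1$.
\end{proof}

\subsection{Well-Posedness and Decay}

\begin{proof}[Proof of Lemma \ref{fluid}]
At each time let $u_e$ be as in (S3), and let $\theta_e$ be the harmonic extension of
$\theta_b$. This gives the assertions on $U_e$, and also
$|U_e|+|\dt U_e|\ls C_0\ue^{-K_0t}$. With $U=U_e+V$, the system \eqref{nsf2} becomes
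\begin{equation}\label{fix}
V(t)=\ue^{-t\cA}U_0+\int_0^t\ue^{-(t-s)\cA}R(s)\,\ud s,\qquad
R=-\dt U_e-\Pi(u\cdot\nabla U).
\end{equation}

\step{Step 1: Linear bounds.}
Analyticity, the Gagliardo--Nirenberg inequality and duality give
\[
\nm{\ue^{-t\cA}}_{L^4\to L^\infty}\ls t^{-3/8}\ue^{-c_0t},\qquad
\nm{\nabla\ue^{-t\cA}}_{L^4\to L^4}+\nm{\ue^{-t\cA}\Pi\dv}_{L^4\to L^4}
\ls t^{-1/2}\ue^{-c_0t}.
\]
We also have $\nm{\ue^{-t\cA}U_0}_\infty\ls C_0\ue^{-c_0t}$. Only $t\le1$ needs an
argument. For the velocity this is (S4). For the temperature component $\chi$, the
function $\cJ\chi$ solves the heat equation with boundary values $-\frac25\bar\chi$.
Since $|\bar\chi|\ls\nm{\theta_0}_2$, the maximum principle applies.

\step{Step 2: Fixed point.}
Write $u\cdot\nabla U=\dv(u\otimes U)$, and note that $t^{-7/8}\ue^{-c_0t}$ is
integrable. For small $C_0$, the right side of \eqref{fix} is a contraction on a ball
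$\sup_t\ue^{Kt}\nm V_\infty\le CC_0$. It also preserves a bound
$\sup_t\ue^{Kt}\nm{\nabla V}_4\le B$, because
$\nm{u\cdot\nabla U}_4\ls C_0\nm{\nabla U}_4$. So the fixed point satisfies
$\nm{R(t)}_4\le B\ue^{-Kt}$.

\step{Step 3: Regularity.}
We have $\cA U_0\in L^4$ and
\[
\nm{(\ue^{-\sigma\cA}-1)\ue^{-t\cA}}_{L^4\to W^{1,4}}
\ls\sigma^{1/4}t^{-3/4}\ue^{-c_0t}.
\]
Hence \eqref{fix} gives $\nm{V(t+\sigma)-V(t)}_{W^{1,4}}\le B\sigma^{1/4}\ue^{-Kt}$
for $\sigma\le1$. Since $W^{1,4}\subset L^\infty$, the function $R$ obeys the same
H\"older bound in $L^4$. The identity
\[
\cA V(t)=\ue^{-t\cA}\cA U_0+(1-\ue^{-t\cA})R(t)
+\int_0^t\cA\ue^{-(t-s)\cA}\big(R(s)-R(t)\big)\ud s
\]
now yields $\nm{\cA V(t)}_4\le B\ue^{-Kt}$. This bounds $V$ in $W^{2,4}$ and
$\dt V=R-\cA V$ in $L^4$.

\step{Step 4: Stationary case.}
Here \eqref{fix} is replaced by $V=\cA^{-1}R=\int_0^\infty\ue^{-s\cA}R\,\ud s$. Step 2
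applies unchanged, and $\cA V=R\in L^4$ gives the bound in $W^{2,4}$.
\end{proof}

\end{document}
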